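# Proper maximal surfaces in thin slabs of Lorentz–Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón constructed a proper conformal maximal disk with lightlike singularities in $\mathbb L^3$. We show that such a disk exists arbitrarily close to any timelike or lightlike plane, with only generic singularities. The same holds for every hyperbolic Riemann surface of finite topology, and examples exist with every orientable topological type. The half-space theorem in $\mathbb L^3$ therefore holds exactly for spacelike planes. We also determine all closed convex hulls of proper maximal surfaces with singularities.

## 1. Introduction

Let $\mathbb L^3=(\mathbb R^3,\langle\,,\rangle)$, where $\langle x,x\rangle=x_1^2+x_2^2-x_3^2$, and let $|\cdot|$ be the Euclidean norm. Riemann surfaces are connected.

A *maxface* [UY] is a harmonic map $X:M\to\mathbb L^3$ from an open Riemann surface such that $\Phi=2\partial X$ has no zeros, $\langle\Phi,\Phi\rangle=0$, and the induced metric is not identically zero. These are the conformal maximal immersions with lightlike singularities and without branch points considered in [A]. We call a maxface *generic* if its only singularities are cuspidal edges, swallowtails and cuspidal cross caps. A maxface is *proper* if it is proper as a map into $\mathbb L^3$. A *slab* is the region between two distinct parallel planes.

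### Known results

Alarcón [A] constructed a proper maxface defined on the unit disk. Alarcón and López [AL] then showed that every open Riemann surface carries a proper maxface. Their theorem confines the surface to a wedge of angle greater than $\pi$.

For minimal surfaces in $\mathbb R^3$ that angle cannot be reduced to $\pi$. By the half-space theorem of Hoffman and Meeks [HM], a nonplanar proper minimal surface has convex hull $\mathbb R^3$. Alarcón and Forstnerič [AF] constructed proper null curves in $\mathbb C^3$ with a bounded coordinate, but properness of a null curve does not pass to its real part. Sano [S] recently proved approximation and interpolation theorems for maxfaces with prescribed singularities. These do not address properness or confinement.

In the opposite direction, Fernández and López [FL1] proved that a maximal surface is parabolic if $\langle X,X\rangle$ is proper and eventually positive; see also [FL2].

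### New results

**Theorem 1.** *Let $\lambda$ be a linear form whose kernel is a timelike or lightlike plane, and let $\varepsilon>0$.*

**(a)** *An open Riemann surface $M$ of finite topology admits a proper maxface $X$ with $|\lambda\circ X|<\varepsilon$ if and only if $M$ is hyperbolic. In that case $X$ can be chosen generic. In particular, this applies to the unit disk.*

**(b)** *Every open orientable surface has a complex structure admitting a proper generic maxface with $|\lambda\circ X|<\varepsilon$.*

**Theorem 2.** **(a)** *The closed convex hull of a nonplanar proper maxface $M\to\mathbb L^3$ is $\mathbb L^3$, a half-space, or a slab. In the last two cases the boundary planes are timelike or lightlike, and $M$ is hyperbolic.*

**(b)** *Conversely, let $M$ be any hyperbolic Riemann surface of finite topology. Every set listed in (a) is the closed convex hull of a proper generic maxface defined on $M$.*

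Finite topology cannot be dropped from Theorems 1(a) and 2(b), since some hyperbolic surfaces carry no nonconstant positive harmonic function [AS, Ch. IV].

The lightlike examples also show that the light cone is the exact threshold in the Fernández–López criterion. Put
$$W_c=\Big\{|x_3|<\sqrt{x_1^2+x_2^2}+c\Big\}.$$

**Theorem 3.** **(a)** *If a proper maxface $M\to\mathbb L^3$ maps the complement of a compact set into $W_0$, then $M$ is parabolic.*

**(b)** *For each $c>0$, every hyperbolic Riemann surface of finite topology admits a proper maxface with image in $W_c$.*

The main novelty lies in the existence statements. The obstructions 2(a) and 3(a) are short arguments in the spirit of [FL1] and [CKMR].

The key ingredient has no Euclidean analogue: by corrugation, maximal disks uniformly approximate parallelograms with a null side (Lemma 8). We attach these disks by a version of the spinorial Riemann–Hilbert method of [AF, ADFL], which we prove in the form needed. The scheme of pushing first finitely many boundary points and then the arcs between them goes back to [Mo, A, AL]. Period correction follows the standard method described in [AFL].

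We use two classical theorems repeatedly.

- **Bishop–Mergelyan** [B]. Let $K$ be a compact subset of an open Riemann surface whose complement has no relatively compact component. Every function continuous on $K$ and holomorphic in its interior is a uniform limit of globally holomorphic functions.
- **Ahlfors** [Ah]. Every compact bordered Riemann surface carries a nonconstant holomorphic function of modulus $1$ on the boundary.

## 2. Obstructions

Let $X$ be a maxface and $q=\langle X,X\rangle$. At regular points, with unit timelike normal $N$, we have $\Delta q=4$ and $|\nabla q|^2=4(q+\langle X,N\rangle^2)$ in the induced metric. Thus, as in [FL1],
$$\Delta\log q=-4\langle X,N\rangle^2/q^2\le0\qquad\text{where }q>0.$$
Regular points are dense, so $\log q$ is superharmonic on all of $\{q>0\}$. The same applies to every translate of $X$.

**Lemma 4.** **(a)** *If $(h,k):M\to\mathbb R^2$ is a proper harmonic map and $h$ is bounded below, then $h$ is constant.*

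**(b)** *If $X$ is a proper maxface and $h=X_3$ is bounded below, then $h$ is constant.*

*Proof.* Suppose $h$ is nonconstant. Translate so that $\inf h=0$; then $h>0$. Put $\psi=|k|$ in (a) and $\psi=\log\max(q,1)$ in (b). The function $\psi\ge0$ is proper on $\{h\le1\}$ and superharmonic where it is positive.

Choose $\delta\in(0,1]$ with $h\ge\delta$ on the compact set $\{h\le1,\ \psi=0\}$. For $\epsilon>0$, the function $h+\epsilon\psi$ attains its minimum on $\{h\le 1\}$. If this minimum were less than $\delta$, all minimum points would lie in $\{h<1,\ \psi>0\}$. By the strong minimum principle they would form a nonempty compact open subset of $M$, which is impossible. Letting $\epsilon\to0$ gives $h\ge\delta$, a contradiction. ∎

**Proof of Theorem 2(a).** Suppose two independent linear forms $\mu_1,\mu_2$ are bounded below on $X(M)$, and complete them to a basis by $\mu_3$. Then $(\mu_1+\mu_2,\mu_3)\circ X$ is proper, so $X$ is planar by Lemma 4(a).

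Hence, for nonplanar $X$, all closed half-spaces containing $X(M)$ have parallel boundaries. The hull is therefore $\mathbb L^3$, a half-space or a slab. Lemma 4(b), after a Lorentz transformation, excludes spacelike boundary planes. If the hull is not $\mathbb L^3$, then $M$ carries a nonconstant positive harmonic function and is hyperbolic. ∎

**Proof of Theorem 3(a).** Choose a smoothly bounded compact domain $K$ such that $q>0$ and $|X|\ge2$ on $E=M\setminus\mathring K$. Let $h$ be bounded and continuous on $E$, harmonic in its interior, and zero on $\partial K$. It suffices to prove $h\le0$, since then the harmonic measure of the ideal boundary vanishes.

For $0<k\le\frac12$ put $q_k=q+2k|X_3|-k^2$. This function is positive on $E$. That is clear where $|X_3|\ge k$, and elsewhere $q=|X|^2-2X_3^2\ge4-2k^2$. It is also proper on $E$, because bounds on $q$ and $|X_3|$ give a bound on $|X|$.

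On $\{\pm X_3>0\}$, the function $q_k$ is the Lorentzian square of $X\mp(0,0,k)$. So $\log q_k$ is superharmonic on $E\setminus Z$, where
$$Z=\partial K\cup(E\cap\{X_3=0\}).$$
For $\epsilon>0$, the maximum of $h-\epsilon\log q_k$ over $E$ is therefore attained on $Z$.

On $Z$, the function $q$ is proper and bounded away from zero, and $X_3$ is bounded. Hence $\log q_k\to\log q$ uniformly on $Z$, and pointwise on $E$, as $k\to0$. It follows that $h-\epsilon\log q$ attains its supremum over $E$. This function is subharmonic on all of $\mathring E$, so the supremum is attained on $\partial K$. Thus
$$h\le\epsilon\big(\log q-\min_{\partial K}\log q\big),$$
and we let $\epsilon\to0$. ∎

## 3. Spinors, periods and general position

From now on we use the coordinates
$$(u,v,w)=(x_3+x_2,\ x_3-x_2,\ x_1),$$
in which the quadratic form is $w^2-uv$. After a Lorentz transformation and a rescaling, we may assume $\lambda=w$ (timelike case) or $\lambda=v$ (lightlike case).

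Let $Q(a,b)=(a^2,b^2,ab)$, and let $B$ be the symmetric bilinear map with $B(s,s)=Q(s)$. The map $Q$ sends $\mathbb C^2$ onto the complex null cone and is a local biholomorphism onto it away from $0$. If $\alpha,\beta$ is a basis of $\mathbb C^2$, then $Q(\alpha),B(\alpha,\beta),Q(\beta)$ is a basis of $\mathbb C^3$.

Fix an open Riemann surface $R$ with a Riemannian metric, a smoothly bounded compact connected domain $D\subset R$, and a finite, possibly empty, set $P\subset\mathring D$. Fix a meromorphic $1$-form $\theta$ on $R$ without zeros, with simple poles on $P$ and no other poles. For a compact set $S$, let $\mathcal A(S)$ denote the continuous functions on $S$ that are holomorphic in $\mathring S$. We call $s=(a,b)$ *full* if $a$ and $b$ are linearly independent on $D$.

A *configuration* on $D$ is a pair $(s,X)$, with $s\in\mathcal A(D)^2$ full and $X:D\setminus P\to\mathbb L^3$ continuous, such that
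$$dX=\operatorname{Re}(Q(s)\theta),\qquad \operatorname{Res}_p Q(s)\theta=(1,0,0)\quad(p\in P).$$
The induced metric is $(\operatorname{Im}a\bar b)^2|\theta|^2$. Fullness implies that it is not identically zero and that $a^2,b^2,ab$ are linearly independent. So $X$ is a nonplanar maxface on $\mathring D\setminus P$ whenever $s$ has no zeros there.

In a coordinate $z$ centred at $p\in P$,
$$X=(\log|z|,0,0)+\text{a harmonic map}.\tag{1}$$
In particular, $\lambda\circ X$ is bounded on $D\setminus P$.

Let $S$ be either $D$ or $D\cup E$, where $E$ is an embedded arc attached transversely to $\partial D$ at its endpoints and otherwise disjoint from $D$. Choose a wedge of loops $\Gamma=c_1\cup\dots\cup c_l\subset S\setminus P$ that is a spine of a regular neighbourhood of $S$. We take its vertex in $\mathring D$, and take $\Gamma\subset\mathring D$ if $S=D$. Put
$$\mathcal P(s)=\Big(\int_{c_j}Q(s)\theta\Big)_{j=1}^l\in\mathbb C^{3l}.$$

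A *modification* of a configuration $(s,X)$ on $D$ is a configuration $(\tilde s,\tilde X)$ with $\tilde s=s$ on $P$ and $\mathcal P(\tilde s)=\mathcal P(s)$. In that case $(Q(\tilde s)-Q(s))\theta$ is holomorphic and exact on $\mathring D$. So the flux is unchanged, and $\tilde X-X$ extends harmonically across $P$.

**Lemma 5.** *Let $s\in\mathcal A(S)^2$ be full and let $P'\subset\mathring D$ be a finite set containing $P$. There is a space $V$ of $\mathbb C^2$-valued maps, holomorphic near $S$ and vanishing to order at least $3$ on $P'$, such that $d\mathcal P_s:V\to\mathbb C^{3l}$ is an isomorphism.*

*If $s_n\to s$ uniformly on $\Gamma$, there are $\tau_n\in V$ with $\tau_n\to0$ and $\mathcal P(s_n+\tau_n)=\mathcal P(s)$ for large $n$.*

*Proof.* We have $d\mathcal P_s(\tau)=\big(2\int_{c_j}B(s,\tau)\theta\big)_j$. On each $c_j$ take a subarc in $\mathring D\setminus P'$ missing the other loops. By fullness and the identity theorem, $s$ takes independent values $\alpha,\beta$ at two points of this subarc. Since $B(\alpha,\mathbb C^2)+B(\beta,\mathbb C^2)=\mathbb C^3$, there are $3l$ continuous maps on $\Gamma$, supported near these points, whose images under $d\mathcal P_s$ form a basis.

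Let $\chi$ be holomorphic on $R$ with triple zeros on $P'$ and no others. Divide these maps by $\chi$, approximate on $\Gamma$ by Bishop–Mergelyan in a regular neighbourhood of $S$, and multiply by $\chi$. The resulting maps span $V$.

Finally, the polynomial maps $\tau\mapsto\mathcal P(s_n+\tau)$ on $V$ converge locally uniformly to $\tau\mapsto\mathcal P(s+\tau)$, which is biholomorphic near $0$. This gives $\tau_n$. ∎

**Lemma 6.** *There is a configuration on $D$.*

*Proof.* The holomorphic functions on $R$ vanishing on $P$ form an infinite-dimensional space $H$. Recall that $m$ homogeneous complex equations in more than $m$ unknowns have a nonzero solution. So there is $a\in H\setminus\{0\}$ with $\int_{c_j}a^2\theta=0$ for all $j$. Likewise, there is $b\neq0$ in a complement of $\mathbb Ca$ in $H$ with $\int_{c_j}ab\,\theta=\int_{c_j}b^2\theta=0$ for all $j$. Then $s=(a,b)$ is full and $\mathcal P(s)=0$.

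Choose a holomorphic $\zeta:R\to\mathbb C^2$ with $\operatorname{Res}_pQ(\zeta)\theta=(1,0,0)$ on $P$. For small $\delta>0$, Lemma 5 gives a small $\tau_\delta$, vanishing on $P$, such that $s'=\delta^{-1}(s+\delta\zeta+\tau_\delta)$ is full and $\mathcal P(s')=0$. The residues of $Q(s')\theta$ equal $(1,0,0)$ and so are real. Hence $\operatorname{Re}(Q(s')\theta)$ is exact on $D\setminus P$. ∎

We next recall the singularity criteria. With the time coordinate $x_3$ written first, a maxface locally has $\Phi=(-2g,1+g^2,i(1-g^2))\,\omega\,dz$, and its singular set is $\{|g|=1\}$. Put
$$\gamma_1=\frac{g'}{g^2\omega},\qquad \gamma_2=\frac{g\,\gamma_1'}{g'}.$$
By [UY, Theorem 3.1] and [FSUY, Theorem 2.4], a singular point is:

- a cuspidal edge if $\operatorname{Re}\gamma_1\ne0$ and $\operatorname{Im}\gamma_1\ne0$;
- a swallowtail if $\gamma_1\in\mathbb R\setminus\{0\}$ and $\operatorname{Re}\gamma_2\ne0$;
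- a cuspidal cross cap if $\gamma_1\in i\mathbb R\setminus\{0\}$ and $\operatorname{Im}\gamma_2\ne0$.

Call $s$ *good* at a point if $s\ne0$ there and the point is regular or satisfies one of these criteria. This is an open condition on the $2$-jet. So goodness on a compact subset of $\mathring D\setminus P$ persists under uniformly small changes of $s$ on a neighbourhood of that set.

**Lemma 7.** *Let $C\subset\mathring D\setminus P$ be compact. Every configuration has modifications that are good on $C$, with $\tilde s-s$ and $\tilde X-X$ arbitrarily small on $D$.*

*Proof.* As in [FSUY], the bad jets lie in the union of
$$\{s=0\},\qquad\{|g|=1,\ g'=0\},$$
$$\{|g|=1,\ g'\ne0,\ \operatorname{Im}\gamma_1=\operatorname{Re}\gamma_2=0\},\qquad\{|g|=1,\ g'\ne0,\ \operatorname{Re}\gamma_1=\operatorname{Im}\gamma_2=0\}.$$
These are submanifolds of real codimension at least $3$. For the last two, note that for a fixed jet of $g$ with $g'\neq0$, the map $(\omega,\omega')\mapsto(\gamma_1,\gamma_2)$ is locally biholomorphic.

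Any $2$-jet at $x\in C$ is realized by a holomorphic map vanishing on $P$. By Lemma 5 with $P'=P\cup\{x\}$, this map can be chosen in $\ker d\mathcal P_s$. By compactness there is a finite-dimensional space $V'$ of maps holomorphic near $D$ and vanishing on $P$ such that $d\mathcal P_s|_{V'}$ is onto and its kernel realizes all $2$-jets at every point of $C$.

Near $0$, the set $\Sigma=\{\tau\in V':\mathcal P(s+\tau)=\mathcal P(s)\}$ is then a manifold. On it, $\tau\mapsto j^2_x(s+\tau)$ is a submersion for all $x$ near $C$. The bad pairs $(\tau,x)$ thus have codimension at least $3$. Since $x$ ranges over a real surface, their projection to $\Sigma$ has measure zero. Choose a small $\tau$ outside this projection and integrate. ∎

## 4. Corrugated disks

Let $\mathbb D$ be the unit disk.

**Lemma 8.** *Let $\ell,e\in\mathbb R^3$ with $\langle\ell,\ell\rangle=0$, where $\ell=0$ is allowed, and let $\epsilon>0$. There are a $\mathbb C^2$-valued map $\sigma$, holomorphic near $\overline{\mathbb D}$, and continuous functions $t:\overline{\mathbb D}\to[-1,1]$ and $r:\overline{\mathbb D}\to[0,1]$ such that:*

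1. *$t(0)=r(0)=0$;*
2. *$\max(|t|,r)=1$ on $\partial\mathbb D$, and $r=1$ somewhere on $\partial\mathbb D$;*
3. *$F(\xi)=\int_0^\xi Q(\sigma)\,d\xi$ satisfies $|\operatorname{Re}F-t\ell-re|<\epsilon$ on $\overline{\mathbb D}$.*

*Proof.* The vector $e$ lies in some timelike plane, and such a plane has a null basis. Hence $e=Q(\beta_1)+Q(\beta_2)$ for some $\beta_1,\beta_2\in\mathbb C^2$. Choose $\alpha$ with $Q(\alpha)=-i\ell$. Put
$$\beta(z)=\beta_1\cos z+\beta_2\sin z,\qquad p(z)=(1+z)+i(1-z).$$
Then $Q(\beta(z))-e/2$ is a linear combination of $\exp(\pm2iz)$ with constant vector coefficients. Also $\operatorname{Re}p(x)^2=4x$ for real $x$.

For $T\ge1$, consider on the rectangle $\mathcal R_T=\{x+iy:|x|\le T,\ |y|\le1\}$ the spinor
$$\sigma_T(z)=\alpha+T^{-1/2}\,p(z/T)\,\beta(z).$$
We have
$$Q(\sigma_T)=-i\ell+\frac{p(z/T)^2}{2T}\,e+\frac{2p(z/T)}{\sqrt T}B(\alpha,\beta(z))+\frac{p(z/T)^2}{T}\Big(Q(\beta(z))-\frac e2\Big).$$
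For a fixed polynomial $p_0$ and integer $k\ne0$, repeated integration by parts shows that $\int_0^zp_0(\zeta/T)\exp(ik\zeta)\,d\zeta$ is bounded on $\mathcal R_T$, uniformly in $T$. So the last two terms have primitives of size $O(T^{-1/2})$. Moreover,
$$\operatorname{Re}\int_0^z\frac{p(\zeta/T)^2}{2T}\,d\zeta=\frac12\operatorname{Re}\int_0^{x/T}p(\xi)^2\,d\xi+O(T^{-1})=(x/T)^2+O(T^{-1}).$$
Therefore, uniformly on $\mathcal R_T$,
$$\operatorname{Re}\int_0^zQ(\sigma_T)\,d\zeta=y\,\ell+(x/T)^2e+O(T^{-1/2}).$$

Fix $T$ so large that the error is less than $\epsilon/2$. Let $\psi:\overline{\mathbb D}\to\mathcal R_T$ be a homeomorphism, conformal in the interior, with $\psi(0)=0$. Set $t=\operatorname{Im}\psi$ and $r=(\operatorname{Re}\psi/T)^2$. Finally, put $\psi_k(\xi)=\psi(k\xi)$ with $k<1$ close to $1$, and take $\sigma=\sqrt{\psi_k'}\;\sigma_T\circ\psi_k$. ∎

We now attach these disks along a boundary arc.

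**Lemma 9.** *Let $(s,X)$ be a configuration, $I\subset\partial D$ a compact arc, and $C\subset D\setminus I$ a compact set. Let $\ell,e,\epsilon$ be as in Lemma 8. There are a modification $(\tilde s,\tilde X)$ and continuous functions $t:D\to[-1,1]$ and $r:D\to[0,1]$ such that:*

1. *$|\tilde X-X-t\ell-re|<\epsilon$ on $D$;*
2. *$|\tilde s-s|<\epsilon$ and $|\tilde X-X|<\epsilon$ on $C$;*
3. *$\max(|t|,r)=1$ on $I$, and $r=1$ somewhere on $I$.*

*Proof.* Take $\sigma,F,t_0,r_0$ from Lemma 8 with error $\epsilon/2$.

Push $\partial D$ slightly outwards by a smooth amount that vanishes exactly on $I$. This gives a smoothly bounded domain $D'\supset D$ with $D\cap\partial D'=I$. Let $\varphi$ be a function on $D'$ given by Ahlfors' theorem. It is smooth up to the boundary, and $|\varphi|<1$ on $D\setminus I$. By Hopf's lemma, $d\varphi\ne0$ on $I$ and
$$|\varphi|\le \exp(-c\,d)\quad\text{on }D,\tag{2}$$
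where $d=\operatorname{dist}(\cdot,\partial D)$ and $c>0$ is a constant.

Fix $x_0\in\mathring D\setminus P$. Every point of $D$ is reached from $x_0$ by a path of uniformly bounded length in a fixed compact subset of $\mathring D$, followed if necessary by a short geodesic segment normal to $\partial D$. On that segment $d$ is an arclength parameter. By (2), along all these paths,
$$\int|\varphi|^m\le C_0/m\qquad(m\ge1),\tag{3}$$
where the integral is with respect to arclength.

Let $\delta>0$. The function $d\varphi/\theta$ has a continuous square root on $I$. By Bishop–Mergelyan there is a holomorphic function $\kappa$ on $R$, vanishing on $P$, with $|\kappa^2\theta-d\varphi|<\delta$ on $I$. The same inequality holds on a neighbourhood $U$ of $I$ in $D$. For odd $n$ define
$$\zeta_n=\sqrt n\,\varphi^{(n-1)/2}\,\kappa\;\sigma(\varphi^n)\in\mathcal A(D)^2.$$
These maps vanish on $P$ and tend to $0$ uniformly on compact subsets of $D\setminus I$, in particular on $\Gamma$.

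Lemma 5 gives $\tau_n\to0$, uniformly on $D$ and vanishing on $P$, such that $s_n=s+\zeta_n+\tau_n$ satisfies $\mathcal P(s_n)=\mathcal P(s)$. For large $n$, the map $s_n$ is full. It thus defines a modification $(s_n,X_n)$ with $X_n(x_0)=X(x_0)$. We compute
$$
\begin{aligned}
(Q(s_n)-Q(s))\theta-d(F(\varphi^n))={}&n\varphi^{n-1}Q(\sigma(\varphi^n))\,(\kappa^2\theta-d\varphi)\\
&+2B(s+\tau_n,\zeta_n)\,\theta\\
&+\big(2B(s,\tau_n)+Q(\tau_n)\big)\theta .
\end{aligned}
$$
None of the three terms has a pole on $P$. Integrate them along the paths above, keeping $\kappa$ fixed.

By (3), the first term contributes at most $C_1\delta$ inside $U$, with $C_1$ independent of $\kappa$, $\delta$ and $n$. Outside $U$ it tends uniformly to zero. The second term contributes $O(n^{-1/2})$, again by (3). The third tends uniformly to zero. Since $F(\varphi(x_0)^n)\to0$, we obtain
$$\limsup_{n\to\infty}\ \sup_D|X_n-X-\operatorname{Re}F(\varphi^n)|\le C_1\delta .$$

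Choose $\delta$ with $C_1\delta<\epsilon/2$, and then take $n$ large. Put $t=t_0(\varphi^n)$ and $r=r_0(\varphi^n)$. Property 1 follows. So does property 2, because $\varphi^n\to0$ uniformly on $C$. Finally, $\varphi(I)$ is a connected subset of $\partial\mathbb D$ with more than one point. Hence $\varphi^n(I)=\partial\mathbb D$ for large $n$, which gives property 3. ∎

## 5. Pushing the boundary outwards

A *frame* consists of two linear forms $f_1,f_2$ and two null vectors $\ell_1,\ell_2\in\mathbb R^3$ with $f_i(\ell_j)=\delta_{ij}$. Its *gauge* is $\rho=\max(|f_1|,|f_2|)$.

**Lemma 10.** *Fix a frame and numbers $0\le c<L$ and $\epsilon>0$. Let $K\subset\mathring D$ be compact with $P\subset\mathring K$. Let $(s,X)$ be a configuration with $\rho(X)>c$ on $D\setminus\mathring K$. There is a modification such that:*

1. *$|\tilde s-s|<\epsilon$ and $|\tilde X-X|<\epsilon$ on $K$;*
2. *$\rho(\tilde X)>c$ on $D\setminus\mathring K$, and $\rho(\tilde X)>L$ on $\partial D$;*
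3. *$|\lambda(\tilde X-X)|<8L\big(|\lambda(\ell_1)|+|\lambda(\ell_2)|\big)+\epsilon$ on $D$.*

*Proof.* We apply Lemma 9 finitely many times. The symbol $\approx$ denotes equality up to a uniform error that can be made as small as we wish. All inequalities to be preserved are strict inequalities on compact sets.

By compactness, divide each component of $\partial D$ into at least three consecutive closed arcs $J_k$, each with a form $h_k\in\{\pm f_1,\pm f_2\}$, so that each arc has one of two types:

- *finished:* $h_k(X)>L$ on $J_k$;
- *active:* $h_k(X)>c$ and $\rho(X)<2L$ on $J_k$.

**Step 1: the endpoints.** For each division point $y$, choose a neighbourhood $N_y$ in $D$ that meets no arc other than the two adjacent ones. We require that the closures $\overline N_y$ be pairwise disjoint and miss $K$, and that the inequalities of both adjacent arcs hold on $\overline N_y$. Choose a compact boundary arc $I_y\subset N_y$ containing $y$.

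Put $e_y=2L(\pm\ell_1\pm\ell_2)$, where the sign of $\ell_i$ is that of $f_i(X(y))$; either sign is allowed if this number is zero. For each adjacent arc we have $h_k(X(y))>c\ge0$, and so $h_k(e_y)=2L$.

Apply Lemma 9 successively with $I=I_y$, $C=D\setminus N_y$, $\ell=0$ and $e=e_y$. The resulting modification satisfies
$$X'\approx X+r_ye_y\ \text{ on }N_y,\qquad X'\approx X\ \text{ outside }\textstyle\bigcup_yN_y.$$
Replace each division point $y$ by a point of $I_y$ where $r_y=1$. Call the new arcs $J_k'$, keeping their types and forms. Since $0\le r_y\le1$ and $h_k(e_y)=\rho(e_y)=2L$, we have:

- $\rho(X')>c$ on $D\setminus\mathring K$;
- $h_k(X')>L$ on each finished arc $J_k'$;
- $h_k(X')>c$ and $\rho(X')<4L$ on each active arc $J_k'$, and $h_k(X')>L$ at both of its endpoints.

**Step 2: the active arcs.** For each active arc choose a compact subarc $I_k$ of its relative interior such that $h_k(X')>L$ on the closure of $J_k'\setminus I_k$. Choose neighbourhoods $N_k$ of $I_k$ in $D$ with pairwise disjoint closures missing $K$. We require that $\overline N_k\cap\partial D$ lie in the relative interior of $J_k'$ and that $h_k(X')>c$ on $\overline N_k$.

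Write $h_k=\pm f_i$, and let $j$ be the other index. Apply Lemma 9 successively with
$$I=I_k,\qquad C=D\setminus N_k,\qquad \ell=6L\ell_j,\qquad e=\pm2L\ell_i,$$
the sign being that of $h_k$. Outside $\bigcup_kN_k$ the result satisfies $\tilde X\approx X'$. On $N_k$,
$$h_k(\tilde X)\approx h_k(X')+2Lr,\qquad f_j(\tilde X)\approx f_j(X')+6Lt.$$
Since $r\ge0$, we get $\rho(\tilde X)>c$ on $D\setminus\mathring K$ and $\rho(\tilde X)>L$ on $\partial D\setminus\bigcup_kI_k$.

At a point of $I_k$, either $r=1$ or $|t|=1$. In the first case $h_k(\tilde X)>L$. In the second, $|f_j(X')|<4L$ gives $|f_j(\tilde X)|>L$. This proves property 2.

Property 1 holds because all the neighbourhoods miss $K$. Each point lies in at most one $N_y$ and at most one $N_k$. Hence $\tilde X-X\approx a_1\ell_1+a_2\ell_2$ with $|a_i|\le 2L+6L$, which gives property 3. ∎

We use the following sequence of frames. Fix $\eta>0$ and put $\eta_n=2^{-n}\eta$ for $n\ge0$.

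**Timelike case, $\lambda=w$.** Put $\pi=(u,v)$ and $\nu=(0,0,1)$. For every $n$, take the forms $u,v$ and the vectors $(1,0,0),(0,1,0)$. The gauge is $\rho_n=\max(|u|,|v|)$.

**Lightlike case, $\lambda=v$.** Put $\pi=(u,w)$ and $\nu=(0,1,0)$. The $n$-th frame consists of the forms $w\pm\eta_nu$ and the null vectors $\frac12(\pm\eta_n^{-1},\pm\eta_n,1)$, with matching signs. The gauge is $\rho_n=|w|+\eta_n|u|$.

In both cases $\pi(\nu)=0$ and $\lambda(\nu)=1$. Each $\rho_n$ is a norm on $\mathbb R^2$ composed with $\pi$, and the $n$-th frame satisfies
$$\tfrac12\rho_n\le\rho_{n+1}\le\rho_n,\qquad|\lambda(\ell_1)|+|\lambda(\ell_2)|\le\eta_n.\tag{4}$$

## 6. Surfaces of finite topology

**Proposition 11.** *Let $(s_0,X_0)$ be a configuration on $D$, let $K\subset\mathring D$ be compact, and let $\epsilon>0$. There is a nonplanar generic maxface $X$ on $M=\mathring D\setminus P$, with the same flux as $X_0$, such that $\pi\circ X:M\to\mathbb R^2$ is proper and*
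$$|X-X_0|<\epsilon\ \text{ on }K,\qquad|\lambda(X-X_0)|<\epsilon\ \text{ on all of }M.$$

*Proof.* The set $\pi(X_0(\partial D))$ has planar measure zero. After an arbitrarily small translation we may therefore assume $\rho_0(X_0)>0$ on $\partial D$.

Suppose that $(s_n,X_n)$ has been constructed with $\rho_n(X_n)>n$ on $\partial D$. Choose a compact set $K_n\subset\mathring D$ such that $\rho_n(X_n)>n$ on $D\setminus\mathring K_n$. We require its interior to contain $K$, $P$, the previous set $K_{n-1}$, and all points at distance at least $1/(n+1)$ from $\partial D$. Let $C_n$ be $K_n$ with the open $1/(n+1)$-neighbourhood of $P$ removed.

Apply Lemma 10 with the $n$-th frame, $c=n$ and $L=2(n+1)$. Then apply Lemma 7 on $C_n$. For any prescribed $\epsilon_n>0$, and using (4), we obtain a modification $(s_{n+1},X_{n+1})$ that is good on $C_n$ and satisfies
$$|s_{n+1}-s_n|<\epsilon_n,\quad|X_{n+1}-X_n|<\epsilon_n\qquad\text{on }K_n,\tag{5}$$
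$$\rho_n(X_{n+1})>n\ \text{ on }D\setminus\mathring K_n,\qquad\rho_{n+1}(X_{n+1})>n+1\ \text{ on }\partial D,\tag{6}$$
$$|\lambda(X_{n+1}-X_n)|<16(n+1)\eta_n+\epsilon_n\qquad\text{on }D.\tag{7}$$
This continues the induction.

Choose the $\epsilon_n$ successively, decreasing sufficiently fast. By (5), $s_n$ and $X_n-X_0$ then converge locally uniformly on $\mathring D$, and the limit $s$ is full. It is also good on every $C_n$, since all later changes are small on the neighbourhood $K_{n+1}$ of $C_n$. So $X=\lim X_n$ is a nonplanar generic maxface on $M$, with the flux of $X_0$.

We may also arrange $\rho_0(X-X_{n+1})<1$ on $K_{n+1}$. By (4) and (6),
$$\rho_0(X)>\rho_n(X_{n+1})-1>n-1\qquad\text{on }K_{n+1}\setminus K_n.$$
Thus $\pi\circ X$ tends to infinity at $\partial D$. It does so at $P$ by (1), because $X-X_0$ is harmonic there. Hence $\pi\circ X$ is proper.

Finally, (7) gives $|\lambda(X-X_0)|\le64\eta+\sum_n\epsilon_n$. Both stated estimates follow by taking $\eta$ and $\sum_n\epsilon_n$ small. ∎

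A hyperbolic Riemann surface of finite topology is biholomorphic to some $\mathring D\setminus P$. Indeed, each of its ends is conformally a punctured disk or an annulus of finite modulus, and at least one end is of the second kind.

**Proof of Theorem 1(a).** If $M$ is hyperbolic, Lemma 6 and Proposition 11 give a proper generic maxface with $\lambda\circ X$ bounded. A homothety makes $|\lambda\circ X|<\varepsilon$.

Conversely, suppose $M$ is parabolic and $\lambda\circ X$ is bounded. Then $\lambda\circ X$ is constant. This is impossible, since $X$ has spacelike tangent planes at its regular points. ∎

**Proof of Theorem 3(b).** The lightlike slab $\{|x_3-x_2|<c\}$ is contained in $W_c$. Apply Theorem 1(a). ∎

**Proof of Theorem 2(b).** By Theorem 2(a), the hull of the maxface just constructed is a slab parallel to $\ker\lambda$. Homotheties and translations give every such slab.

For the remaining hulls we add one operation to step $n$ of Proposition 11, between Lemmas 10 and 7. Let $X'$ be the map produced by Lemma 10. Apply Lemma 9 to it on any boundary arc, with $C=K_n$, $\ell=0$ and $e=A_n\nu$, where
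$$|A_n|\ge(n+1)\big(2+\max_{\partial D}|X'|\big).$$
Since $\pi(\nu)=0$, properties (5) and (6) persist if the error is small.

Near a boundary point where $r=1$ there is a point $y_n\in M$ with
$$|X_{n+1}(y_n)-A_n\nu|<1+\max_{\partial D}|X'|.$$
Include $y_n$ in $K_{n+1}$, and take $\sum\epsilon_n<1$. The limit is again a nonplanar generic maxface with $\pi\circ X$ proper, and now
$$X(y_n)/A_n\to\nu.\tag{8}$$

Suppose first that all $A_n$ are positive. Since $r\ge0$, the lower bound for $\lambda(X_{n+1}-X_n)$ in (7) persists. So $\lambda\circ X$ is bounded below, and by (8) it is unbounded above. By Theorem 2(a), the hull is a half-space with boundary parallel to $\ker\lambda$. Translations and the map $X\mapsto-X$ give every such half-space.

Suppose next that the signs of $A_n$ alternate. If a nonzero linear form $\mu$ were bounded below on $X(M)$, then (8) would give $\mu(\nu)=0$. Thus $\mu$ would factor through $\pi$. Since $\pi\circ X$ is proper, Lemma 4(a) would make $\mu\circ X$ constant, contradicting nonplanarity. Hence the hull is $\mathbb L^3$. ∎

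## 7. Arbitrary topology

In this section $P=\emptyset$.

**Lemma 12.** *Let $(s,X)$ be a configuration on $D$, let $S=D$ or $S=D\cup E$ be as in Section 3, and let $\Omega\subset\mathbb R^3$ be a connected open set containing $X(\partial D)$. There are a neighbourhood $U$ of $S$, a holomorphic map $\tilde s:U\to\mathbb C^2$, and a primitive $\tilde X$ of $\operatorname{Re}(Q(\tilde s)\theta)$ on $U$ such that $(\tilde s,\tilde X)$ is arbitrarily close to $(s,X)$ on $D$ and $\tilde X(U\setminus\mathring D)\subset\Omega$.*

*Proof.* If $E$ is present, we first extend $(s,X)$ continuously over it. Parametrize $E$ by a real variable $\xi$ and choose a continuous square root of $\theta/d\xi$. Prescribing $s$ on $E$ is then equivalent to prescribing $\sigma=s\sqrt{\theta/d\xi}$, and the required equation is $dX/d\xi=\operatorname{Re}Q(\sigma)$.

On very short intervals at the two ends of $E$, interpolate $\sigma$ linearly from its given value to $0$. The corresponding pieces of $X$ stay in $\Omega$. Since $\mathbb R^3$ has a null basis and $\Omega$ is open and connected, their free endpoints can be joined in $\Omega$ by a polygonal path with null edge vectors $Q(\beta_1),\dots,Q(\beta_m)$.

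Divide the rest of $E$ into $m$ intervals. On the $j$-th interval put $\sigma=\chi_j\beta_j$, where $\chi_j$ is real and continuous, vanishes at the endpoints, and satisfies $\int\chi_j^2\,d\xi=1$. Now $s\in\mathcal A(S)^2$, $\operatorname{Re}\mathcal P(s)=0$, and $X(\partial D\cup E)\subset\Omega$.

In either case, approximate $s$ uniformly on $S$ by Bishop–Mergelyan in a regular neighbourhood, and restore the periods by Lemma 5. Integrate, and take for $U$ a sufficiently thin regular neighbourhood of $S$. ∎

**Proof of Theorem 1(b).** Give the surface any complex structure and call it $R$. Choose an exhaustion $R_0\Subset R_1\Subset\cdots$ in which $R_0$ is a disk and each $R_{n+1}$ is a regular neighbourhood of $R_n$, or of $R_n$ with one arc attached. Such an exhaustion comes from a handle decomposition with one $0$-handle and no $2$-handles.

We construct diffeomorphisms $\Psi_n$ of $R$ and configurations $(s_n,X_n)$ on $D_n=\Psi_n(R_n)$ such that $\Psi_{n+1}=\Psi_n$ on $R_n$ and
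$$\rho_n(X_n)>n\ \text{ on }D_n\setminus\mathring D_{n-1},\qquad|\lambda(X_n)|<b_n\ \text{ on }D_n.\tag{9}$$
Here $b_{n+1}=b_n+17(n+1)\eta_n$, so the sequence $(b_n)$ is bounded.

Start with $\Psi_0=\mathrm{id}$ and any configuration on $D_0$, translated so that $\rho_0(X_0)>0$ on $\partial D_0$. Let $D_{-1}$ be a slightly smaller disk, and take $b_0$ large.

Given stage $n$, apply Lemma 10 on $D_n$ with the $n$-th frame, $K=D_{n-1}$, $c=n$ and $L=2(n+1)$. The resulting map satisfies $|\lambda|<b_{n+1}$ on $D_n$ and sends $\partial D_n$ into
$$\Omega=\{\rho_{n+1}>n+1,\ |\lambda|<b_{n+1}\}.$$
This set is connected, being the product of an interval and the exterior of a parallelogram.

Apply Lemma 12, taking for $E$ the image under $\Psi_n$ of the arc attached to $R_n$, if there is one. Compose $\Psi_n$ with a diffeomorphism, fixed on $D_n$, that compresses $\Psi_n(R_{n+1})$ into $U$. This defines $\Psi_{n+1}$ and a configuration on $D_{n+1}$. Make it good on $D_{n-1}$ by Lemma 7.

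With sufficiently close approximations, (9) holds at stage $n+1$. Moreover, $(s_{n+1},X_{n+1})$ is as close as we wish to $(s_n,X_n)$ on $D_{n-1}$, and $\rho_n(X_{n+1})>n$ on $D_n\setminus\mathring D_{n-1}$.

The maps $\Psi_n$ converge to a diffeomorphism of $R$ onto the domain $M=\bigcup_nD_n$. As in Proposition 11, if the errors decrease fast enough, the $X_n$ converge to a generic maxface $X$ on $M$ with $\rho_0(X)>n-1$ on $D_n\setminus D_{n-1}$. So $X$ is proper. By (9), $\lambda\circ X$ is bounded, and a homothety finishes the proof. ∎
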